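\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\order}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bkk}{B_d\to K^0\bar K^0}
\newcommand{\ks}{K_{\rm S}}
\newcommand{\acpdir}{{\cal A}_{\rm CP}^{\rm dir}}
\newcommand{\acpmi}{{\cal A}_{\rm CP}^{\text{mix-ind}}}
\newcommand{\cM}{{\cal M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vY}{\mathbf{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\thispagestyle{empty}
\begin{center}
\vspace*{2cm}
{\Large\bf Predicting the Mixing-induced CP Asymmetry}\\
\vspace{0.4cm}
{\Large\bf of $\bkk$ beyond First Order}\\
\vspace{0.4cm}
{\Large\bf in $SU(3)$ Breaking}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript\\
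\vspace{1.5cm}
{\large\bf Abstract}
\end{center}

Flavour-symmetry predictions of $\acpmi(\bkk)$ have so far either
carried an error of first order in the $SU(3)$-breaking parameter $\eps$
or relied on dynamical input such as factorization. We derive a closed
formula for this asymmetry whose error is $\order(\eps^2)$. Its inputs
are the rate and the direct CP asymmetry of $\bkk$ and the
time-dependent rates of $B_d\to\pi^0\pi^0,\pi^0\eta,\eta\eta$ and
$B_s\to\ks\pi^0,\ks\eta$. All decay topologies, electroweak penguins and
$\eta$--$\eta'$ mixing are included. Adding six $b\to s$ modes reduces
the error to $\order(\eps^3)$. Both statements hold for generic
amplitudes and up to discrete ambiguities. We show that the $U$-spin
expansion allows no better order in either case, and that the
first-order error cannot be removed without $\eta$ modes. Most of the
required asymmetries have yet to be measured.

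\newpage

The penguin decay $\bkk$ would show no CP violation if its amplitude
carried only the weak phase of the top-quark loop. Fleischer
\cite{rf} observed that up- and charm-quark loops spoil this null
prediction. He also proposed a way to predict the resulting
mixing-induced asymmetry from other $B$ decays, by means of $SU(3)$
triangle relations. That construction neglects annihilation topologies,
electroweak penguins and $SU(3)$ breaking. The last of these is governed
by a parameter $\eps\approx0.2$--$0.3$, which is as large as the
asymmetry one wishes to predict. The question is still open
experimentally: the data compiled in ref.~\cite{agn} correspond to
$\acpmi(\bkk)=0.8\pm0.4$, and the comparison with $B_s\to K^0\bar K^0$
made there points to large CP asymmetries if $U$-spin breaking is small.

Later work has dealt with the breaking through dynamical input.
Fleischer and Recksiegel \cite{fr} related $\bkk$ to
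$B_d\to\pi^+\pi^-$ with factorizable corrections. Datta and London
\cite{dl} argued that the leading breaking cancels in double ratios with
$K^*\bar K^*$ modes. Descotes-Genon, Matias and Virto \cite{dmv}
calculated the difference of the up- and charm-penguins in QCD
factorization. Global fits now include annihilation and electroweak
penguins, with exact $SU(3)$ \cite{bbb} or with factorizable breaking
\cite{brv,fhl}. For general breaking, Grossman, Ligeti and Robinson
\cite{glr} found that no linear relation among the direct CP rate
differences of physical two-body modes survives at first order, apart
from isospin relations. Relations among {\it amplitudes} do exist at
higher orders and have been constructed systematically by Gavrilova,
Grossman and Schacht \cite{ggs}. They contain, however, the
unobservable phases between different final states.

In this letter we eliminate these phases. Under two non-degeneracy
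conditions stated below, and up to discrete ambiguities, we obtain the
following results.
\begin{itemize}
\item[(A)] The five $b\to d$ modes $B_d\to\pi^0\pi^0,\pi^0\eta,\eta\eta$
and $B_s\to\ks\pi^0,\ks\eta$, together with the rate and the direct
asymmetry of $\bkk$, fix $\acpmi(\bkk)$ with an error of
$\order(\eps^2)$.
\item[(B)] If their $b\to s$ partners and $B_s\to K^0\bar K^0$ are
added, the error becomes $\order(\eps^3)$. With no input at all from
$\bkk$, these eleven modes fix its rate and both of its asymmetries up
to $\order(\eps^2)$.
\item[(C)] Within the $U$-spin expansion, the orders $\eps^2$ for
$b\to d$ data and $\eps^3$ for all data cannot be improved. Without
$\eta$ modes the error is $\order(\eps)$.
\end{itemize}
To our knowledge, (A) and (B) are the first predictions of this
asymmetry from which arbitrary first-order breaking, factorizable or
not, drops out. We build on two known observations from charm decays
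\cite{gr,gro}: $\eta$--$\eta'$ mixing is part of the symmetry breaking,
and first-order phases enter a relation among relatively real amplitudes
only at second order. Our amplitudes are not relatively real. The new
step is to find in the data a combination of each amplitude with its CP
conjugate that is.

Let us first fix the notation. A $\bar b\to\bar q$ amplitude $(q=d,s)$
and the amplitude with reversed weak phases form a two-component vector
\begin{equation}\label{vec}
\vA=\begin{pmatrix}A\\ \bar A\end{pmatrix}
=\Lambda_q\begin{pmatrix}A_u\\ A_c\end{pmatrix},\qquad
\Lambda_q=\begin{pmatrix}V_{ub}^*V_{uq}&V_{cb}^*V_{cq}\\
V_{ub}V_{uq}^*&V_{cb}V_{cq}^*\end{pmatrix},
\end{equation}
where $A_u$ and $A_c$ are hadronic matrix elements. A bar on an
amplitude will always denote the second component of such a vector, and
a star complex conjugation. We normalize $|A|^2$ to the rate divided by
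the two-body phase-space factor, also for identical mesons, and write
\begin{equation}
\va\wedge\mathbf{b}\equiv a\bar b-\bar ab .
\end{equation}
For a decay into a CP eigenstate we use the conventions of
ref.~\cite{rf},
\begin{equation}\label{obs}
\acpdir=\frac{1-|\xi|^2}{1+|\xi|^2},\qquad
\acpmi=\frac{2\im\xi}{1+|\xi|^2},\qquad
\xi=\mp e^{-i\phi_M}\frac{\bar A}{A}.
\end{equation}
Here $\phi_M$ is the measured mixing phase, equal to $2\beta$ for $B_d$,
and the upper sign applies to CP-even final states. The rate and the two
asymmetries therefore determine $\vA$ {\it up to an overall phase}, once
the sign of $\re\xi$ is chosen. For $B_s$ decays this sign is accessible
through the width difference. Since CP is violated, $\Lambda_s$ is
invertible. We multiply every $b\to s$ vector by
$\Lambda_d\Lambda_s^{-1}$, so that a linear relation obeyed by both
$A_u$ and $A_c$ becomes a relation among vectors.

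Our one assumption about strong interactions is the usual expansion in
the light-quark mass differences, in which the term of order $\eps^n$
transforms like $n$ insertions of the mass matrix. We need only its
consequence for $U$-spin, the subgroup acting on $(d,s)$: {\it the term
of order $\eps^n$ carries $U\le n$}. The $b\to d$ and $b\to s$ operators
of the Standard Model form $U$-spin doublets, electroweak penguins
included, so nothing has to be assumed about the size of any topology.
We neglect the isospin-violating $\pi^0$--$\eta^{(\prime)}$ mixing and
CP violation in kaon and $B$-meson mixing. The {\it physical} $\eta$ is
the state into which the octet isoscalar evolves as $\eps$ is switched
on. Its singlet admixture starts at $\order(\eps)$ and is contained in
the expansion.

The neutral octet mesons form a $U$-spin triplet $(K^0,U,\bar K^0)$ and
a singlet $N$, where
\begin{equation}\label{UN}
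U=-\tfrac12\pi^0+\tfrac{\sqrt3}{2}\eta,\qquad
N=\tfrac{\sqrt3}{2}\pi^0+\tfrac12\eta .
\end{equation}
Our signs correspond to $\pi^0=(u\bar u-d\bar d)/\sqrt2$ and, at
$\eps=0$, to $\eta=(u\bar u+d\bar d-2s\bar s)/\sqrt6$. We represent the
triplet by matrices in $(d,s)$ space, $M=\sigma_+,\sigma_3/\sqrt2,
\sigma_-$, where $\sigma_\pm$ have a single entry equal to one. The
number $\mu=\tr(\sigma_3M)/\sqrt2$ is 1 for $U$ and 0 for the kaons.
The amplitudes into two mesons form a matrix $\cM_{ij}$, with $i$ the
spectator flavour and $j$ the flavour produced in $\bar b\to\bar q$. It
is bilinear and, for an $S$ wave, symmetric in the two mesons. For
identical mesons it equals $\sqrt2\vA$. Its general form is
\begin{align}
\cM(M,M')={}&(\mathbf{c}_0+\mathbf{c}_1\sigma_3)\tr(MM')
+\mathbf{d}_1(\mu M'+\mu'M)\nonumber\\
&+\mathbf{c}_2\,\mu\mu'+\mathbf{d}_2\,[\sigma_3,\mu M'+\mu'M]
+\order(\eps^3),\label{MM}\\
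\cM(M,N)={}&\mathbf{b}_0M+\mathbf{b}_1[\sigma_3,M]+\mathbf{e}_1\mu
+\order(\eps^2),\label{MN}\\
\cM(N,N)={}&\mathbf{f}_0+\order(\eps),\label{NN}
\end{align}
where a coefficient with subscript $n$ is $\order(\eps^n)$. To see that
nothing is missing, note that the $B$ meson and the Hamiltonian combine
to $U=0,1$, and two triplets in a symmetric state to $U=0,2$. The
product contains $U=0,1,1,2,2,3$, with one $U_3=0$ component each. The
five independent structures in (\ref{MM}) exhaust $U\le2$, and the first
three exhaust $U\le1$. For (\ref{MN}) the list is $U=0,1,1,2$, and for
(\ref{NN}) it is $U=0,1$.

It is convenient to absorb the Clebsch--Gordan coefficients and define
\begin{equation}\label{defs}
\begin{aligned}
\va_0&=\vA(\bkk),&
\va_1&=\tfrac{1}{2\sqrt2}\,\vA(B_d\to\pi^0\pi^0),\\
\va_2&=-\tfrac{\sqrt3}{2}\,\vA(B_d\to\pi^0\eta),&
\va_3&=\tfrac{3}{2\sqrt2}\,\vA(B_d\to\eta\eta),\\
\va_4&=\tfrac{1}{\sqrt2}\,\vA(B_s\to\bar K^0\pi^0),\quad&
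\va_5&=-\sqrt{\tfrac32}\,\vA(B_s\to\bar K^0\eta).
\end{aligned}
\end{equation}
The $b\to s$ vectors $\va_0',\dots,\va_5'$ are defined with the same
prefactors and with $B_d\leftrightarrow B_s$,
$K^0\leftrightarrow\bar K^0$. From (\ref{UN}) we get
\begin{equation}\label{dict}
\begin{aligned}
\cM(U,U)_{dd}&=\va_1+\va_2+\va_3,&
\sqrt2\,\cM(\bar K^0,U)_{sd}&=-\va_4-\va_5,\\
\sqrt3\,\cM(U,N)_{dd}&=-3\va_1-\va_2+\va_3,\quad&
\sqrt6\,\cM(\bar K^0,N)_{sd}&=3\va_4-\va_5,\\
\cM(N,N)_{dd}&=3\va_1-\va_2+\tfrac13\va_3,
\end{aligned}
\end{equation}
and the same expressions with primes for the $ss$ and $ds$ elements.
Equation (\ref{MM}) now reads, up to $\order(\eps^3)$,
\begin{equation}\label{expl}
\begin{aligned}
\va_1+\va_2+\va_3-\va_0&=\sqrt2\,\mathbf{d}_1+\mathbf{c}_2,&
\va_4+\va_5&=-\sqrt2\,(\mathbf{d}_1-2\mathbf{d}_2),\\
\va_1'+\va_2'+\va_3'-\va_0'&=-\sqrt2\,\mathbf{d}_1+\mathbf{c}_2,\quad&
\va_4'+\va_5'&=-\sqrt2\,(\mathbf{d}_1+2\mathbf{d}_2).
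\end{aligned}
\end{equation}
This gives two amplitude relations, both of the kind constructed in
ref.~\cite{ggs}:
\begin{align}
\va_0&=\va_1+\va_2+\va_3+\va_4+\va_5+\order(\eps^2),\label{R2}\\
\va_0&=\va_0'+\sum_{j=1}^3(\va_j-\va_j')+\sum_{j=4}^5(\va_j+\va_j')
+\order(\eps^3).\label{R3}
\end{align}
We shall also need the symmetry limit. Let $\vF$, $\vG$ and $\vH$ be the
values at $\eps=0$ of
\begin{equation}\label{FGH}
\va_1+\va_2+\va_3,\qquad 3\va_1+\va_2-\va_3,\qquad \va_2,
\end{equation}
respectively. Keeping only $\mathbf{c}_0$, $\mathbf{b}_0$ and
$\mathbf{f}_0$ and solving (\ref{dict}), we find up to $\order(\eps)$
\begin{equation}\label{limit}
\begin{aligned}
\va_0&=\va_0'=\vF,&
\va_5&=\va_5'=-\va_4=-\va_4'=\tfrac12\vG,\\
\va_1&=\tfrac14(\vF+\vG-2\vH),&
\va_1'&=\tfrac14(\vF-2\vH),\\
\va_2&=\vH,&
\va_2'&=\vH-\tfrac12\vG,\\
\va_3&=\tfrac14(3\vF-\vG-2\vH),\quad&
\va_3'&=\tfrac14(3\vF+2\vG-2\vH).
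\end{aligned}
\end{equation}
All twelve vectors are thus {\it real} combinations of three vectors,
whereas the space of pairs $(A,\bar A)$ has four real dimensions. Our
prediction will come from the fourth direction.

A simple model illustrates how (\ref{R2}) works with the physical
$\eta$. It plays no role in the derivation. Keep a colour-suppressed
amplitude $C$, penguin amplitudes $P$ and $P_s$ for the creation of a
light and a strange quark pair, and a factor $\zeta$ for a strange
spectator. Let $U=n_uu\bar u+n_dd\bar d+n_ss\bar s$ and
$X=n_dP+n_sP_s+n_uC$. Then $a_0=P_s$, $a_1+a_2+a_3=2n_d(n_dP+n_uC)$ and
$a_4+a_5=-\sqrt2\zeta X$, so that
\begin{equation}\label{model}
a_0-\sum_{j=1}^5a_j=(\sqrt2\zeta-2n_d)\,X
+\left[n_u^2+(n_d+n_s)^2\right]P_s .
\end{equation}
Each term contains two factors that vanish in the symmetry limit. The
quark-basis mixing angle $39.3^\circ$ \cite{fks} gives
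$(n_u,n_d,n_s)=(0.120,0.827,-0.549)$. The leading-order relation
$a_0=a_1+a_2+a_3$ would then attribute to $\bkk$ a spurious tree
amplitude $0.20\,C$. In (\ref{R2}) its size is below $0.03\,|C|$ for
$1\le\zeta\le1.3$. The last term of (\ref{model}) is $0.09\,P_s$, which
shows that second-order effects need not be negligible.

We now turn to the prediction (A). The data give vectors
$\vv_1,\dots,\vv_5$ that equal $\va_1,\dots,\va_5$ up to unknown phases.
As a first step we fix these phases to leading order. By (\ref{limit}),
$3\va_1+\va_2-\va_3$ and $\va_4$ are parallel at $\eps=0$, and hence
\begin{equation}\label{tri}
3\,\va_1\wedge\va_4+\va_2\wedge\va_4-\va_3\wedge\va_4=\order(\eps).
\end{equation}
This is a triangle in the complex plane. Its sides are measurable,
because $|\va_j\wedge\va_4|$ does not depend on the unknown phases. Our
{\it first condition} is that the triangle has non-zero area at
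$\eps=0$. Its angles then follow from the measured sides with an error
of $\order(\eps)$. We choose the phases of $\vv_2$ and $\vv_3$ relative
to $\vv_1$ so that it closes, which can be done in two mirror-symmetric
ways. We then choose those of $\vv_5$ and $-\vv_4$ so that their
Hermitian products with $3\vv_1+\vv_2-\vv_3$ are positive. For one of
the two triangles, and apart from an irrelevant common phase,
\begin{equation}\label{theta}
\va_j=e^{i\theta_j}\vv_j,\qquad\theta_j=\order(\eps).
\end{equation}

Let us form the sum
\begin{equation}\label{Y}
\vY=\vv_1+\vv_2+\vv_3+\vv_4+\vv_5 .
\end{equation}
Inserting (\ref{theta}) into (\ref{R2}) and using (\ref{limit}), we
obtain
\begin{equation}\label{key}
\va_0=\vY+i(t_F\vF+t_G\vG+t_H\vH)+\order(\eps^{n+1}),
\end{equation}
with unknown {\it real} numbers $t_F,t_G,t_H=\order(\eps^n)$ and $n=1$.
We keep $n\ge1$ general for later use. To remove the unknown numbers,
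consider the measurable vector
\begin{equation}\label{w}
\vw=(\vv_2\wedge\vv_3)^*\,\vv_1+(\vv_3\wedge\vv_1)^*\,\vv_2
+(\vv_1\wedge\vv_2)^*\,\vv_3 .
\end{equation}
It satisfies
\begin{equation}
\vw\wedge\vv_1=2i\im\left[(\vv_1\wedge\vv_2)^*(\vv_3\wedge\vv_1)\right]
\end{equation}
and the two cyclic permutations of this equation. Consequently
$\vw\wedge\vF$, $\vw\wedge\vG$, $\vw\wedge\vH$ and $\vw\wedge\vY$ are
all imaginary up to $\order(\eps)$. Taking the product of (\ref{key})
with $\vw$ therefore gives
\begin{equation}\label{proj}
\im\left[\vw\wedge(\va_0-\vY)\right]=\order(\eps^{n+1}).
\end{equation}

Our {\it second condition} is that $\bar Y$ and $\re(\bar wY)$ do not
vanish at $\eps=0$. We may then write $a_0=Ye^{\rho+i\chi}$ and
$\bar a_0=\bar Ye^{\bar\rho+i\bar\chi}$, where all four real exponents
are $\order(\eps^n)$ by (\ref{key}). Two of them,
\begin{equation}
\rho=\ln\frac{|a_0|}{|Y|},\qquad
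\bar\rho=\ln\frac{|\bar a_0|}{|\bar Y|},
\end{equation}
are known from the rate and the direct CP asymmetry of $\bkk$.
Expanding the exponentials in (\ref{proj}) yields
\begin{equation}
\bar\rho\im(w\bar Y)+\bar\chi\re(w\bar Y)
-\rho\im(\bar wY)-\chi\re(\bar wY)=\order(\eps^{n+1}).
\end{equation}
Since $\re(w\bar Y)-\re(\bar wY)=\re(\vw\wedge\vY)=\order(\eps)$, only
the difference $\bar\chi-\chi$ appears at this order. For the phase
$\vartheta\equiv\arg(\bar a_0/a_0)$ we arrive at
\begin{equation}\label{main}
\vartheta=\arg\frac{\bar Y}{Y}
+\frac{\rho\im(\bar wY)-\bar\rho\im(w\bar Y)}{\re(\bar wY)}
+\order(\eps^{n+1}),
\end{equation}
and (\ref{obs}) converts it into
\begin{equation}\label{amix}
\acpmi(\bkk)=\sqrt{1-\left[\acpdir(\bkk)\right]^2}\,
\sin(2\beta-\vartheta).
\end{equation}
With $n=1$ this is statement (A). The only weak parameters that have
entered are the two mixing phases.

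Both conditions can be checked on the input data. They require certain
polynomials in the real and imaginary parts of $\vF$, $\vG$ and $\vH$ to
be non-zero, and the symmetry leaves these three vectors free. The
choice $\va_1=(1,0)$, $\va_2=(0,1)$, $\va_3=(i,i)$ gives
$\va_1\wedge\vG=1-i$, $\va_2\wedge\vG=-3+i$, $\bar Y=1+i$ and
$\re(\bar wY)=-2$, and satisfies both. They therefore fail only on a set
of measure zero. The coefficient of the error in (\ref{main}) grows as
this set is approached, a point to which we return below.

To obtain (B), we use the $b\to s$ modes to {\it determine} the phases
$\theta_j$. The first condition implies that $\vF$, $\vG$ and $\vH$ are
linearly independent over the real numbers. Indeed, at $\eps=0$ they
span the same real space as $\va_1$, $\va_2$ and $\va_4\neq0$, and a
non-trivial real relation among the latter would make
$\va_1\wedge\va_4$ and $\va_2\wedge\va_4$ collinear. In particular, none
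of the vectors in (\ref{limit}) vanishes. From now on we evaluate $\vF$,
$\vG$ and $\vH$ by inserting the $\vv_j$ into (\ref{FGH}), which is
correct up to $\order(\eps)$. We orient each measured $b\to s$ vector
$\vv_j'$ so that its Hermitian product with the corresponding entry of
(\ref{limit}) is positive. Then $\va_j'=e^{i\theta_j'}\vv_j'$ with
$\theta_j'=\order(\eps)$.

Four of the eleven phases are conventions. We may rephase all
amplitudes, or all $B_s$ amplitudes, or all $b\to s$ amplitudes. We may
also multiply each final-state meson by $e^{i\varphi Q}$, where
$Q=0,\frac34,1$ for $\pi$, $K$, $\eta$. Each of the four generators
carries $U\le1$. For $Q$ this follows from (\ref{UN}): it equals
$\frac34$ on the whole triplet and $\frac14$ on the singlet, and has in
addition only a $U$--$N$ matrix element. Rephasings by angles of
$\order(\eps)$ therefore preserve the form of the expansion, and with it
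(\ref{MM})--(\ref{limit}). They change no observable. We use them to set
\begin{equation}\label{gauge}
\theta_1=\theta_3=\theta_4=\theta_4'=0 .
\end{equation}

The remaining seven phases follow from the measurable combinations
\begin{equation}\label{pqr}
\begin{aligned}
\mathbf{p}={}&\vv_4+\vv_5-\vv_4'-\vv_5',\\
\mathbf{q}={}&(3\vv_1+\vv_2-\vv_3)-(3\vv_1'+\vv_2'-\vv_3')
+\tfrac12(3\vv_4-\vv_5+3\vv_4'-\vv_5'),\\
\mathbf{r}={}&\vv_0'-\vv_1'-\vv_2'-\vv_3'+\vv_4+\vv_5 .
\end{aligned}
\end{equation}
With the true amplitudes in place of the $\vv$'s, all three would be
$\order(\eps^2)$. For $\mathbf{p}$ and $\mathbf{r}$ this is seen from
(\ref{expl}). For $\mathbf{q}$ it follows from (\ref{dict}) and
(\ref{MN}), according to which both
$\sqrt2\,[\cM(U,N)_{dd}-\cM(U,N)_{ss}]$ and
$\cM(\bar K^0,N)_{sd}+\cM(K^0,N)_{ds}$ equal
$2\mathbf{b}_0+\order(\eps^2)$. At first order, the combinations
(\ref{pqr}) are thus due to the phases alone. We have
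$\mathbf{p}=i(p_F\vF+p_G\vG+p_H\vH)+\order(\eps^2)$, and likewise for
$\mathbf{q}$ and $\mathbf{r}$. The real coefficients are obtained from
the data by orthogonal projection in $\mathbb{C}^2=\mathbb{R}^4$. Using
(\ref{limit}) and (\ref{gauge}), we find up to $\order(\eps^2)$
\begin{equation}\label{system}
\begin{aligned}
q_F&=\tfrac34(\theta_1'-\theta_3'),&
r_H&=\theta_2'-\tfrac12(\theta_1'+\theta_3'),\\
r_G&=\tfrac12(\theta_3'-\theta_2'-\theta_5),&
q_H&=\theta_2'-\tfrac12(3\theta_1'-\theta_3')-\theta_2,\\
p_G&=\tfrac12(\theta_5'-\theta_5),&
q_G&=\tfrac14(\theta_5+\theta_5')-\tfrac12(\theta_2'+\theta_3'),\\
r_F&=\tfrac14(\theta_1'+3\theta_3')-\theta_0'.\quad
\end{aligned}
\end{equation}
The first line gives $\theta_1'-\theta_3'$ and $\theta_2'-\theta_3'$.
The second then gives
\begin{equation}\label{sol}
\theta_5=-2r_G-r_H-\tfrac23q_F,\qquad
\theta_2=r_H-q_H-\tfrac43q_F .
\end{equation}
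The third gives $\theta_5'$ and $\theta_2'+\theta_3'$, and the fourth
$\theta_0'$. The system thus has a unique solution.

Let $\hat\vv_j$ and $\hat\vv_j'$ be the measured vectors multiplied by
the phase factors found in this way. They differ from the true
amplitudes only by phases of $\order(\eps^2)$. Equation (\ref{R2})
becomes
\begin{equation}\label{full}
\va_0=\vv_1+e^{i\theta_2}\vv_2+\vv_3+\vv_4+e^{i\theta_5}\vv_5
+\order(\eps^2),
\end{equation}
which predicts the rate and both CP asymmetries of $\bkk$ from other
decays alone. Next, let us replace (\ref{Y}) by
\begin{equation}\label{Yhat}
\vY=\hat\vv_0'+\sum_{j=1}^3(\hat\vv_j-\hat\vv_j')
+\sum_{j=4}^5(\hat\vv_j+\hat\vv_j') .
\end{equation}
Up to $\order(\eps^3)$, each residual phase multiplies one of the real
combinations (\ref{limit}). Relation (\ref{R3}) therefore takes the form
(\ref{key}) with $n=2$. The steps from (\ref{key}) to (\ref{amix}) apply
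without change, with the same $\vw$, and give $\acpmi(\bkk)$ with an
error of $\order(\eps^3)$. This completes the derivation of (B).

It remains to show (C). Let $\Pi_d$ and $\Pi_s$ be the projectors on the
$d$ and $s$ flavours, each of which carries $U\le1$, and let $M$, $M'$
now be the $3\times3$ flavour matrices of any two octet mesons. Put
$Z=M\Pi_sM'+M'\Pi_sM$. The expansion allows us to add to the
neutral-$B$ amplitudes $\cM_{ij}$ $(i,j=d,s)$ any of the terms
\begin{equation}\label{deform}
\mathbf{g}_1\,Z_{ij},\qquad
\mathbf{g}_2\,(\Pi_dZ)_{ij},\qquad
\mathbf{g}_3\,(\Pi_dZ\,\Pi_d)_{ij},
\end{equation}
with arbitrary vectors $\mathbf{g}_n=\order(\eps^n)$. The element
$M_{ss}$ is non-zero only for the $\eta$. Apart from $\bkk$, the first
term thus contributes only to modes with an $\eta$, the second only to
the $b\to s$ mode $B_d\to K^0\eta$, and the third to no mode at all.
Choose $\mathbf{g}_n=(0,\bar a_0(e^{i\kappa}-1))$ with
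$\kappa\propto\eps^n$. This shifts $\vartheta$ by $\kappa$ and leaves
$|a_0|$ and $|\bar a_0|$ unchanged. The shift is invisible in modes
without an $\eta$ for $n=1$, in the other $b\to d$ modes for $n=2$, and
in all other modes for $n=3$. No formula, linear or not, that uses the
respective data and only the $U$-spin expansion can have a smaller
order of error.

Three comments on the use of these results are in order.
\begin{itemize}

\item[i)] Nature may lie close to a degenerate configuration. At
$\eps=0$, the combination $\va_1-\va_2+\va_3$ is $\cM_{dd}$ for two
mesons $(u\bar u-s\bar s)/\sqrt2$. Under the subgroup acting on $(u,s)$,
the $B_d$ is a singlet and the Hamiltonian has spin at most one. The
spin-two final state is therefore absent, and this combination equals
$\vA(B_d\to K^+K^-)$. The branching ratios $8\times10^{-8}$ \cite{lhcb}
and $1.2\times10^{-6}$ \cite{agn} show that it is about a quarter of
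$\va_0$ in size. If one counts it as $\order(\eps)$, the triangle
(\ref{tri}) collapses and our derivation of (B) does not apply.

Statement (A) survives in a simpler form. In this counting
$\va_3=\va_2-\va_1$, $\va_5=-\va_4=2\va_1$ and $\vF=2\va_2$ up to
$\order(\eps)$. Provided $\va_1\wedge\va_2\neq0$, we achieve
(\ref{theta}) by giving $\vv_1\wedge\vv_2$, $\vv_1\wedge\vv_3$ and
$\vv_2\wedge\vv_3$ a common phase and aligning $\vv_5$ and $-\vv_4$ with
$\vv_1$. The vector $\vw=i\vY/(\vY\wedge\vv_1)$ again makes every
$\vw\wedge\vv_j$ imaginary up to $\order(\eps)$, and (\ref{main})
becomes
\begin{equation}\label{simple}
\vartheta=\arg\frac{\bar Y}{Y}+(\rho-\bar\rho)\frac{\re D}{\im D}
+\order(\eps^2),\qquad
D=\frac{\bar v_1}{\bar Y}-\frac{v_1}{Y},
\end{equation}
for $Y,\bar Y,\im D\neq0$. Here the rate of $\bkk$ has dropped out. At
leading order $Y=P$ and $v_1=(P-C)/4$. If $P$ and $C$ each carry a
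single weak phase, then $\re D/\im D=-\tan\delta$, where $\delta$ is
their relative strong phase. Equation (\ref{simple}) is then well
conditioned unless $\delta$ is close to $\pm90^\circ$.

\item[ii)] A new operator $(\bar bd)(\bar ss)$ transforms like the
Standard Model Hamiltonian with one mass insertion. If its relative
size is $\order(\eps)$, it leaves (A) intact whatever its weak phase.
Statement (A) thus tests the flavour expansion itself, which is useful
in view of the very large breaking reported in ref.~\cite{bbb}. The
$b\to s$ modes add a test of the Standard Model: $\mathbf{p}$ must be a
real multiple of $i\vG$ up to $\order(\eps^2)$. Such an operator,
without a $b\to s$ partner, would in general violate these three
conditions at first order.

\item[iii)] We cannot yet quote a number. Belle II has recently measured
mixing-induced CP violation in $B_d\to\pi^0\pi^0$ by a method that needs
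no signal vertex \cite{belle}. The corresponding asymmetries of the
other four modes in (A) are unmeasured and will probably require future
facilities; see ref.~\cite{teraz} for the $\eta\eta$ yields at a $Z$
factory. Statement (B) is more demanding still, since it involves very
rare $B_s$ modes and since $\Lambda_d\Lambda_s^{-1}$ magnifies the
errors of the $b\to s$ asymmetries. By (C), however, $\eta$ modes cannot
be avoided if the $U$-spin expansion alone is to remove the first-order
error.

\end{itemize}

To summarize, we have shown that the mixing-induced CP asymmetry of
$\bkk$ can be predicted from other $B$ decays without neglecting
annihilation, electroweak penguins or first-order $SU(3)$ breaking, the
three corrections left open in ref.~\cite{rf}. The prediction is given
by (\ref{main}) and (\ref{amix}). For generic amplitudes its error is of
second order in the breaking when five $b\to d$ modes are used, and of
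third order when six $b\to s$ modes are added. Within the $U$-spin
expansion both orders are optimal. These are statements about powers of
$\eps$. The size of the remaining terms will have to be judged from
data, for instance by comparing the second- and third-order predictions.

\end{document}
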